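\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{remark}[defn]{Remark}
\newtheorem{qn}[defn]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rb}{\widetilde{\beta}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{\bf On stacked balls and a short proof of the Bagchi--Datta tightness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule

\bigskip

\centerline{\sc Abstract}

\medskip

{\small Bagchi and Datta proved that an orientable $(k+1)$-neighbourly $d$-manifold with $k$-stellated vertex
links is tight if $d\neq 2k+1$, and that for $d=2k+1$ its tightness is decided by its $k^{\rm th}$ Betti number.
We give a short proof of both statements, which also applies to $k$-stacked links. The main point is that the
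average reduced Euler characteristic of the $s$-vertex induced subcomplexes of a $k$-neighbourly $k$-stacked ball
is a polynomial in $s$ whose roots can all be listed. The proof needs no $g$-vectors, no calculation of homology
along bistellar moves and no commutative algebra. Separately, we shorten the proofs of the sigma-vector estimate
and of the lower bound theorem for manifolds with stellated links from the same paper.}

\bigskip

\hrule

\section{Introduction}

By a complex we mean a finite abstract simplicial complex, and the empty set counts as a face. Homology, Betti
numbers and orientability refer to one arbitrary field $\F$. Reduced homology is computed from the augmented chain
complex, so that $\rb_{-1}(\{\emptyset\})=1$. The letters $k$ and $d$ denote integers with $1\leq k\leq d$.

We write $V(X)$ for the vertex set of a complex $X$, and $X[A]=\{\gamma\in X:\gamma\subseteq A\}$ for its
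{\em induced subcomplex} on a set $A$. We call $X$ {\em $l$-neighbourly} if every set of at most $l$ vertices is a
face. The simplex on a set $\alpha$ is $\overline{\alpha}$, its boundary is $\partial\alpha$, and $\ast$ is the
join. Suppose that $\alpha$, $\tau$ are disjoint non-empty sets with $\#\alpha+\#\tau=\dim X+2$ and
$X[\alpha\cup\tau]=\overline{\alpha}\ast\partial\tau$. The {\em bistellar move} $\alpha\mapsto\tau$ replaces this
subcomplex by $\partial\alpha\ast\overline{\tau}$.

\begin{defn}
{\rm A sphere is {\em $k$-stellated} if it arises from the boundary of a simplex through bistellar moves
$\alpha\mapsto\tau$ with $\#\tau\leq k$. A triangulated $d$-ball is {\em $k$-stacked} if its boundary contains
every face with at most $d-k$ vertices. The boundary of such a ball is a {\em $k$-stacked sphere}.

A connected complex belongs to ${\cal W}_k(d)$ if its vertex links are $k$-stellated $(d-1)$-spheres, and to
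${\cal K}_k(d)$ if they are $k$-stacked $(d-1)$-spheres. In either case it triangulates a closed $d$-manifold. The
$(k+1)$-neighbourly members form the subclasses ${\cal W}^{\ast}_k(d)$ and ${\cal K}^{\ast}_k(d)$.}
\end{defn}

\begin{defn}
{\rm A complex $X$ is {\em tight in degree $i$} if $H_i(X[A])\to H_i(X)$ is injective for every
$A\subseteq V(X)$. It is {\em $\F$-tight} if it is connected and tight in every degree.}
\end{defn}

The criterion of Bagchi and Datta \cite[Theorem 3.10]{bd} says that, for an orientable
$M\in{\cal W}^{\ast}_k(d)$ with $n$ vertices,
\begin{enumerate}
\item[(a)] $M$ is $\F$-tight whenever $d\neq 2k+1$, and
\item[(b)] for $d=2k+1$, $M$ is $\F$-tight exactly when $\beta_k(M)=\binom{n-k-3}{k+1}\big/\binom{2k+3}{k+1}$.
\end{enumerate}
(Allowing $k=0$ would add only boundaries of simplices, which are plainly tight.) The case $d=2k$ goes back to
K\"uhnel \cite{ku}, and part (a) for $k=1$ to Effenberger \cite{ef}. Our purpose is to give a short proof of the
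whole criterion (Theorem \ref{main}).

The proof in \cite{bd} first sets up the sigma- and mu-vectors, with their duality and their strong Morse
inequalities. It then follows the Betti numbers of all induced subcomplexes of a sphere through a bistellar move.
An induction in three cases compares alternating sums of sigma-numbers with the $g$-vector, and the outcome is
transferred from the links to the manifold. Bagchi \cite{ba2} extended this method beyond the 2-neighbourly case.
In \cite{ba1} he proved (a) for stacked manifolds, replacing the induction by a vanishing lemma whose proof goes
back to Murai and Nevo \cite{mn}. That argument still rests on the theory of the mu-vector, and it does not reach
(b). The missing count is Conjecture B in the arXiv version of \cite{ba1}; its case $k=1$ is in \cite{bdss}.
Murai \cite{mu} approached tightness through commutative algebra, using Hochster's formula to express the
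sigma-numbers by graded Betti numbers (see the account in \cite{css}).

Our proof runs as follows. Duality and neighbourliness leave only the degrees $k\leq i\leq(d-1)/2$. For
$d\geq 2k+2$, Bagchi's vanishing lemma, which we reprove, settles these degrees by one Mayer--Vietoris sequence.
For $d=2k+1$, the same sequence asks for the average of $\rb_{k-1}$ over the $s$-vertex induced subcomplexes of a
$k$-neighbourly $k$-stacked $d$-ball. Up to sign this is an average Euler characteristic, and hence a polynomial
in $s$ of degree at most $d+1$. Neighbourliness supplies $k$ of its roots and stackedness supplies the other
$d-k+1$. This determines the polynomial (Theorem \ref{count}).

This count of roots is our contribution. It takes the place of the chain of results 3.1--3.7 in \cite{bd}. We
claim no priority for the resulting formula, or for the validity of the criterion for stacked links, since both
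are accessible by Murai's method (see Remark \ref{credit}). The only outside facts we use are textbook ones\,:
exact sequences and the Euler--Poincar\'e formula, the two duality theorems stated in Section 2, and the gluing of
two piecewise linear (pl) balls.

\section{Duality, vertex links and tightness}

\noindent{\bf Notation\,:} $L_x$ is the link of the vertex $x$ in the complex under discussion, and $A\cup x$
abbreviates $A\cup\{x\}$.

\medskip

An $l$-neighbourly complex has the $(l-1)$-skeleton of a simplex. Therefore
\begin{equation}\label{nb}
\rH_i(X[A])=0\quad\mbox{if $X$ is $l$-neighbourly, $\emptyset\neq A\subseteq V(X)$ and $i\leq l-2$.}
\end{equation}

Let $X$ triangulate an orientable closed $d$-manifold, and let $V(X)=A\sqcup C$. The complement of $|X[C]|$ in
$|X|$ deformation retracts onto $|X[A]|$. So Poincar\'e--Lefschetz duality \cite[Section VI.8]{br} provides
isomorphisms which identify the natural maps
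\begin{equation}\label{pl}
H_{i+1}(X)\to H_{i+1}(X,X[A])\quad\mbox{and}\quad H^{d-1-i}(X)\to H^{d-1-i}(X[C]).
\end{equation}
When $X$ is a sphere, we also have Alexander duality\,: $\rb_i(X[A])=\rb_{d-1-i}(X[C])$ for all $i$.

The next lemma is known; compare \cite[Proposition 3.18]{ku} and \cite{ksv}.

\begin{lemma}\label{dual}
A triangulated orientable closed $d$-manifold $X$ is tight in degree $i$ if and only if it is tight in degree
$d-1-i$.
\end{lemma}

\begin{pf}
The cokernel of the first map in (\ref{pl}) is isomorphic to the kernel of $H_i(X[A])\to H_i(X)$. The cokernel of
the second is dual to the kernel of $H_{d-1-i}(X[C])\to H_{d-1-i}(X)$.
\end{pf}

Adding vertices one at a time is K\"uhnel's method \cite{ku}, and part (a) below is used in \cite{ef}. The
averaging in part (b) comes from \cite{bd}, where the sum of the $b(s)$ is called $\mu_k$.

\begin{lemma}\label{add}
Let $X$ be a $(k+1)$-neighbourly complex with $n$ vertices.
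\begin{enumerate}
\item[{\rm (a)}] If $i\geq1$ and $H_i(L_x[A])=0$ for all $x$ and $A$, then $X$ is tight in degree $i$.
\item[{\rm (b)}] Let $b(s)$ be the average of $\rb_{k-1}(L_x[A])$ over all pairs consisting of an $s$-set
$A\subseteq V(X)$ and a vertex $x\notin A$. Then $\beta_k(X)\leq\sum_{s=1}^{n-1}b(s)$, with equality if and only
if $X$ is tight in degree $k$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $A\neq\emptyset$ and $x\notin A$. The complex $X[A\cup x]$ is the union of $X[A]$ and the cone
$x\ast L_x[A]$, and these meet in $L_x[A]$. For $i\geq 1$ we get the exact sequence
$$
H_i(L_x[A])\to H_i(X[A])\stackrel{\iota}{\longrightarrow}H_i(X[A\cup x])\to\rH_{i-1}(L_x[A])\to\rH_{i-1}(X[A]).
$$
The map $H_i(X[A])\to H_i(X)$ is a composite of maps $\iota$, and any $x\notin A$ may be added first. So $X$ is
tight in degree $i$ if and only if every $\iota$ is injective. This gives (a).

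For $i=k$ the last term vanishes by (\ref{nb}). Hence
$$
\beta_k(X[A\cup x])-\beta_k(X[A])=\rb_{k-1}(L_x[A])-\dim\ker\iota .
$$
Let $a(s)$ be the average of $\beta_k(X[A])$ over the $s$-sets $A$. Averaging the last equation gives
$a(s+1)-a(s)\leq b(s)$, with equality if and only if every $\iota$ with $\#A=s$ is injective. Now sum over $s$,
and use $a(1)=0$ and $a(n)=\beta_k(X)$.
\end{pf}

\section{The main results}

Bistellar moves enter the proof of the criterion only through the following observation of Bagchi and Datta
\cite{bd2}.

\begin{lemma}\label{fill}
If $d\geq 2k$, then every $k$-stellated $(d-1)$-sphere bounds a $k$-stacked pl $d$-ball.
\end{lemma}

\begin{pf}
This is clear for the boundary of a simplex. Suppose that $S'$ bounds such a ball $B'$, and that a move
$\alpha\mapsto\tau$ with $\#\tau\leq k$ turns $S'$ into $S$. Since $\tau\notin S'$ and $\#\tau\leq d-k$, we have
$\tau\notin B'$. So the simplex $\overline{\alpha\cup\tau}$ meets $B'$ exactly in the $(d-1)$-ball
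$\overline{\alpha}\ast\partial\tau$, which lies in the boundary of each. Their union $B$ is therefore a pl ball
\cite[Chapter 3]{rs}, and its boundary is $S$. A face of $B$ outside $S$ either belongs to $B'\setminus S'$ or
contains $\alpha$. In both cases it has more than $d-k$ vertices.
\end{pf}

Part (a) of the next lemma, and the method of proof, are from \cite{ba1}, following \cite{mn}. Part (b) comes
from the same argument and will supply the large roots of our polynomial.

\begin{lemma}\label{van}
Let $B$ be a $k$-stacked $d$-ball with $m$ vertices and boundary $S$, and let $A\subseteq V(B)$. Then
\begin{enumerate}
\item[{\rm (a)}] $\rH_i(B[A])=0$ for $i\geq k$,
\item[{\rm (b)}] $\rH_i(B[A])=0$ for all $i$ if $\#A\geq m-d+k$, and
\item[{\rm (c)}] $\rH_i(S[A])=\rH_i(B[A])$ for $i\leq d-k-2$.
\end{enumerate}
\end{lemma}

\begin{pf}
With a new vertex $x$, form the $d$-sphere $\Sigma=B\cup(x\ast S)$, and put $C=V(B)\setminus A$. Then
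$\Sigma[A]=B[A]$. The complex $\Sigma[C\cup x]$ consists of the cone $x\ast S[C]$ together with some subsets of
$C$ of size at least $d-k+1$. So its reduced homology vanishes in degrees $\leq d-k-1$, and in all degrees if
$\#C\leq d-k$. Alexander duality gives (a) and (b). Part (c) holds because $S$ and $B$ have the same
$(d-k-1)$-skeleton.
\end{pf}

We come to the central step.

\begin{theo}\label{count}
Let $B$ be a $k$-neighbourly $k$-stacked $d$-ball with $m$ vertices. For $1\leq s\leq m$, the average of
$\rb_{k-1}(B[A])$ over the $s$-sets $A\subseteq V(B)$ is
$$
\binom{s-1}{k}\binom{m-s}{d-k+1}\Big/\binom{m}{d-k+1}.
$$
\end{theo}

\begin{pf}
By (\ref{nb}) and Lemma \ref{van}\,(a), for $A\neq\emptyset$ the reduced homology of $B[A]$ lies in degree $k-1$
alone. The Euler--Poincar\'e formula gives $\rb_{k-1}(B[A])=\sum_{\gamma\in B[A]}(-1)^{k-\#\gamma}$. The
proportion of $s$-sets containing a given face $\gamma$ is $\binom{s}{\#\gamma}/\binom{m}{\#\gamma}$. So the
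required average is
$$
P(s)=\sum_{\gamma\in B}(-1)^{k-\#\gamma}\binom{s}{\#\gamma}\Big/\binom{m}{\#\gamma}.
$$
This is a polynomial in $s$ of degree at most $d+1$, with $P(0)=(-1)^k$. It vanishes at $s=1,\dots,k$, where each
$B[A]$ is a simplex. It also vanishes at $s=m-d+k,\dots,m$, by Lemma \ref{van}\,(b). These $d+1$ roots are
distinct, since $m\geq d+1$. The expression in the statement is a polynomial of degree $d+1$ with the same roots
and the same value at $0$. Hence it equals $P$.
\end{pf}

\begin{theo}[The tightness criterion]\label{main}
Let $M$ be an $\F$-orientable member of ${\cal W}^{\ast}_k(d)$ or of ${\cal K}^{\ast}_k(d)$, with $n$ vertices.
\begin{enumerate}
\item[{\rm (a)}] For $d\neq 2k+1$, $M$ is $\F$-tight.
\item[{\rm (b)}] For $d=2k+1$, we have $\beta_k(M)\leq\binom{n-k-3}{k+1}\big/\binom{2k+3}{k+1}$, with equality if
and only if $M$ is $\F$-tight.
\end{enumerate}
\end{theo}

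\begin{pf}
By (\ref{nb}), $M$ is tight in all degrees below $k$. So, by Lemma \ref{dual}, $M$ is $\F$-tight if and only if it
is tight in the degrees $i$ with $k\leq i\leq(d-1)/2$. If $d\leq 2k$ there are no such degrees, and we are done.
Otherwise each link $L_x$ bounds a $k$-stacked $d$-ball $B_x$, by hypothesis or by Lemma \ref{fill}.

If $d\geq 2k+2$, the degrees in question satisfy $k\leq i\leq d-k-2$. Then $H_i(L_x[A])=H_i(B_x[A])=0$ by Lemma
\ref{van}, and Lemma \ref{add}\,(a) completes the proof of (a).

If $d=2k+1$, only the degree $k$ remains. The ball $B_x$ has the same $n-1$ vertices as $L_x$, and it is
$k$-neighbourly because $L_x$ is. Since $k-1\leq d-k-2$, Lemma \ref{van}\,(c) and Theorem \ref{count} give
\begin{equation}\label{sum}
\sum_{s=1}^{n-1}b(s)=\sum_{s=1}^{n-1}\frac{\binom{s-1}{k}\binom{n-1-s}{d-k+1}}{\binom{n-1}{d-k+1}}
=\frac{\binom{n-1}{d+2}}{\binom{n-1}{d-k+1}}=\frac{\binom{n+k-d-2}{k+1}}{\binom{d+2}{k+1}}.
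\end{equation}
For the middle equality, sort the $(d+2)$-subsets of $\{1,\dots,n-1\}$ by their $(k+1)^{\rm st}$ smallest element
$s$. Now (b) is Lemma \ref{add}\,(b).
\end{pf}

\begin{remark}\label{credit}
{\rm (i) Equation (\ref{sum}) holds, with the same proof, for all $d\geq 2k+1$. For $d\geq 2k+2$ its right hand
side is therefore $\beta_k(M)$. This is the value found in \cite[Theorem 3.13]{bd}.

(ii) In algebraic terms, the ball in Theorem \ref{count} is Cohen--Macaulay and its Stanley--Reisner ideal has a
linear resolution. Through Hochster's formula, the theorem is then a case of the formula of Herzog and K\"uhl
\cite{hk}, and our count of roots is an elementary counterpart of their equations. For stacked polytopes ($k=1$)
the numbers were found by Terai and Hibi \cite{th}, and Choi and Kim \cite{ck} gave a combinatorial proof. None of
these results is used above.}
\end{remark}

The proof of the criterion is complete. Bagchi and Datta derived it from two theorems which are of interest in
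themselves, namely \cite[Theorems 3.5 and 3.7]{bd}. We add short proofs of these, again by working in the ball
instead of the sphere.

For a complex $X$ of dimension $e$ with $f_{t-1}$ faces of size $t$, the numbers $g_i=g_i(X)$ are determined by
\begin{equation}\label{g}
f_{t-1}=\sum_{i=0}^{t}\binom{e+2-i}{t-i}g_i,\qquad 0\leq t\leq e+1.
\end{equation}
For a finite dimensional chain complex $D$, put $\chi_l(D)=\sum_{i\leq l}(-1)^{l-i}\dim H_i(D)$. We write
$\chi_l(X)$ when $D$ is the augmented chain complex of $X$. For a subcomplex $D'$ of $D$, the long exact sequence
gives
\begin{equation}\label{sub}
\chi_l(D)=\chi_l(D')+\chi_l(D/D')-\dim\ker\big(H_l(D')\to H_l(D)\big).
\end{equation}
In our conventions, the sigma-numbers of \cite{bd} for an $m$-vertex complex $S$ are
$$
\sigma_i=-\delta_{i0}+\sum_{A\subseteq V(S)}\rb_i(S[A])\Big/\binom{m}{\#A},\qquad i\geq 0.
$$
As in \cite{css}, we read them as expectations. Order $V(S)$ and one more point $x$ uniformly at random, and let
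$A$ be the set of predecessors of $x$. A given $s$-set occurs with probability $1/\big((m+1)\binom{m}{s}\big)$.
Thus $\sum_{i=0}^l(-1)^{l-i}\sigma_i=(m+1)\,\mathbb{E}\,\chi_l(S[A])$ for $l\geq 0$.

\begin{theo}[The sigma-vector of a stellated sphere]\label{sigma}
Let $S$ be a $k$-stellated $(d-1)$-sphere with $m$ vertices, where $d\geq 2k$. Then $\sigma_i=0$ for
$k\leq i\leq d-k-2$. For $0\leq l\leq d-k-2$ we have
$$
\sum_{i=0}^l(-1)^{l-i}\sigma_i\leq\frac{m+1}{d+2}\sum_{i=0}^{l+1}(-1)^{l+1-i}\frac{g_i(S)}{\binom{d+1}{i}},
$$
with equality if $l\geq k-1$.
\end{theo}

\begin{pf}
The first assertion follows from Lemmas \ref{fill} and \ref{van}. Let $S$ arise from $\partial\alpha_0$ by the
moves $\alpha_j\mapsto\tau_j$ with $\#\tau_j\leq k$ ($1\leq j\leq r$), and put $\tau_0=\emptyset$. Step $j$ in the
construction of the ball $B$ of Lemma \ref{fill} adds exactly the faces $\gamma$ with
$\tau_j\subseteq\gamma\subseteq\alpha_j\cup\tau_j$. Count the faces of each size $t\leq d-k$, all of which lie in
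$S$, and compare with (\ref{g}). This shows that, for $i\leq d-k$, exactly $g_i(S)$ of the sets
$\tau_0,\dots,\tau_r$ have size $i$.

These steps filter the augmented chain complex of $B[A]$. The $j^{\rm th}$ quotient is zero unless
$\tau_j\subseteq A$, and then it is the augmented chain complex of $\overline{\alpha_j\cap A}$, shifted up by
$i=\#\tau_j$. So it is acyclic unless all of $\tau_j$ precedes $x$ and all of $\alpha_j$ follows $x$. This event
has probability $1/\big((d+2)\binom{d+1}{i}\big)$, and the quotient is then a single copy of $\F$ in degree $i-1$.
Since $\chi_l(S[A])=\chi_l(B[A])$ by Lemma \ref{van}\,(c), the inequality follows from (\ref{sub}) on taking
expectations. If $l\geq k-1$, no quotient has homology in degree $l+1$, so all the kernels in (\ref{sub}) vanish.
\end{pf}

In \cite{bd} the following theorem assumes that $M$ is 2-neighbourly. Bagchi \cite{ba2} showed how to dispense
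with that assumption. The telescoping sum in the proof is the one in \cite{bd}.

\begin{theo}[The lower bound theorem for ${\cal W}_k(d)$]\label{lbt}
Let $M\in{\cal W}_k(d)$ with $d\geq 2k$. Then
$$
g_{l+1}(M)\geq\binom{d+2}{l+1}\sum_{i=1}^l(-1)^{l-i}\beta_i(M)\quad\mbox{for } 1\leq l\leq d-k-1.
$$
If $d\geq 2k+2$, then equality holds for $k\leq l\leq d-k-1$, and $\beta_i(M)=0$ for $k+1\leq i\leq d-k-1$.
\end{theo}

\begin{pf}
Write $g_i=g_i(M)$. For $0\leq i\leq d$ we have the known identity
$\sum_x g_i(L_x)=(d+2-i)g_i+(i+1)g_{i+1}$. Indeed, by (\ref{g}), multiplying either side by $\binom{d+1-i}{t-i}$
and summing over $i\leq t$ gives $(t+1)f_t(M)$, for each $t\leq d$.

Order $V(M)$ uniformly at random, and let $A_x$ be the set of predecessors of $x$. Starting from $\{\emptyset\}$
and adding the vertices in order, we filter the augmented chain complex of $M$. The quotient at $x$ is the
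augmented chain complex of $L_x[A_x]$, shifted up by one. By (\ref{sub}), Theorem \ref{sigma} and the identity
above,
\begin{align*}
\chi_l(M)&\leq(-1)^{l+1}+\sum_x\mathbb{E}\,\chi_{l-1}(L_x[A_x])\\
&\leq(-1)^{l+1}+\sum_{i=0}^l(-1)^{l-i}\left(\frac{g_i}{\binom{d+2}{i}}+\frac{g_{i+1}}{\binom{d+2}{i+1}}\right)
=\frac{g_{l+1}}{\binom{d+2}{l+1}}.
\end{align*}
As $M$ is connected, this is the asserted bound. The second inequality is an equality for $l\geq k$.

Now let $d\geq 2k+2$. By Lemmas \ref{fill} and \ref{van}, no quotient has homology in the degrees
$k+1,\dots,d-k-1$. Hence neither has any stage of the filtration, including $M$. For $k\leq l\leq d-k-1$, at least
one of $l$ and $l+1$ is among these degrees. In either case the kernels in (\ref{sub}) vanish, so the first
inequality is an equality too.
\end{pf}

Unlike the proof of Theorem \ref{main}, the proof of Theorem \ref{sigma} uses the order in which the ball is
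built. This suggests a variant of \cite[Question 3.16]{bd}.

\begin{qn}
{\rm Can the inequalities of Theorem \ref{sigma} for $l\leq k-2$ be proved for all $k$-stacked spheres by equally
elementary means?}
\end{qn}

{\small
\begin{thebibliography}{99}

\bibitem{ba1} B. Bagchi, A tightness criterion for homology manifolds with or without boundary, {\em European J.
Combin.} {\bf 46} (2015), 10--15; arXiv:1406.4299.

\bibitem{ba2} B. Bagchi, The mu vector, Morse inequalities and a generalized lower bound theorem for locally tame
combinatorial manifolds, arXiv:1405.5675.

\bibitem{bd2} B. Bagchi and B. Datta, On $k$-stellated and $k$-stacked spheres, {\em Discrete Math.} {\bf 313}
(2013), 2318--2329.

\bibitem{bd} B. Bagchi and B. Datta, On stellated spheres and a tightness criterion for combinatorial manifolds,
{\em European J. Combin.} {\bf 36} (2014), 294--313; arXiv:1207.5599. Numbers refer to the version dated May 16,
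2013.

\bibitem{br} G. E. Bredon, {\em Topology and Geometry}, Graduate Texts in Math. {\bf 139}, Springer, 1993.

\bibitem{bdss} B. A. Burton, B. Datta, N. Singh and J. Spreer, Separation index of graphs and stacked 2-spheres,
arXiv:1403.5862.

\bibitem{ck} S. Choi and J. S. Kim, A combinatorial proof of a formula for Betti numbers of a stacked polytope,
arXiv:0902.2444.

\bibitem{css} G. Codenotti, F. Santos and J. Spreer, Average Betti numbers of induced subcomplexes in
triangulations of manifolds, arXiv:1808.04220.

\bibitem{ef} F. Effenberger, Stacked polytopes and tight triangulations of manifolds, {\em J. Combin. Theory Ser.
A} {\bf 118} (2011), 1843--1862.

\bibitem{hk} J. Herzog and M. K\"uhl, On the Betti numbers of finite pure and linear resolutions, {\em Comm.
Algebra} {\bf 12} (1984), 1627--1646.

\bibitem{ksv} D. Kishimoto, D. Stanley and C. G. Valenzuela Ruiz, Moment angle complexes and duality for tight
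manifolds, arXiv:2604.16739.

\bibitem{ku} W. K\"uhnel, {\em Tight Polyhedral Submanifolds and Tight Triangulations}, Lecture Notes in Math.
{\bf 1612}, Springer, 1995.

\bibitem{mu} S. Murai, Tight combinatorial manifolds and graded Betti numbers, {\em Collect. Math.} {\bf 66}
(2015), 367--386.

\bibitem{mn} S. Murai and E. Nevo, On the generalized lower bound conjecture for polytopes and spheres, {\em Acta
Math.} {\bf 210} (2013), 185--202.

\bibitem{rs} C. P. Rourke and B. J. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{th} N. Terai and T. Hibi, Computation of Betti numbers of monomial ideals associated with stacked
polytopes, {\em Manuscripta Math.} {\bf 92} (1997), 447--453.

\end{thebibliography}
}

\end{document}
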